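\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{div}

\title[Birational unboundedness via the Brauer group]
{Birational unboundedness of $\Q$-Fano threefolds\\ via the Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lin's theorem on the birational unboundedness of
$\Q$-Fano threefolds of Picard number one, by writing down such threefolds
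with arbitrarily large unramified Brauer group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and has
characteristic zero.

\begin{definition}
A \emph{$\Q$-Fano variety} is a normal projective variety which is
$\Q$-factorial and log terminal, and whose anticanonical divisor is ample.
\end{definition}

Our terminology for singularities is that of \cite{KM}. The purpose of this
note is to give a simple proof of the following theorem of J.~Lin \cite{Lin}.

\begin{theorem}\label{main}
The $\Q$-Fano threefolds of Picard number one do not form a birationally
bounded class.
\end{theorem}

Boundedness is understood in the same sense as in \cite{Lin}.

\begin{definition}\label{bounded}
A class of varieties is \emph{birationally bounded} if, for some morphism
$f\colon\mathcal X\to S$ of schemes of finite type over $k$, each member of
the class is birational to a geometric fibre of $f$.
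\end{definition}

Smooth Fano varieties of a fixed dimension are bounded, by Koll\'ar, Miyaoka
and Mori \cite{KMM}. So are the $\epsilon$-log canonical ones for each
$\epsilon>0$, by Birkar's solution \cite{Bir} of the
Borisov--Alexeev--Borisov conjecture. Theorem \ref{main} shows that without
$\epsilon$ even the birational version of Birkar's theorem fails. Three is
the first dimension in which this can happen, since log del Pezzo surfaces
are rational.

Lin's proof uses conic bundles over $\PP^2$ whose discriminant curves have
growing genus. To make this genus an obstruction to boundedness, it needs the
Sarkisov--Corti rigidity theorem, Iskovskikh's comparison of discriminant
curves, and the Koll\'ar--Mori minimal model program for families of
threefolds. Okada proved the analogous theorem in dimension at least six
\cite{Ok1}, using Koll\'ar's method of reduction to positive characteristic,
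and later in every dimension at least three \cite{Ok2}. Birational rigidity
also underlies the related examples, due to Krylov \cite{Kry} and Koll\'ar
\cite{Kol}, of rationally connected varieties with no model of Fano type.

Our idea is to use the unramified Brauer group instead. It is a birational
invariant by definition. Its $2$-torsion is a quotient of $H^2(V,\Z/2)$ for
any smooth projective model $V$, so it is bounded in a family for topological
reasons. All that is needed is a sequence of examples. For $n\ge2$ let
\begin{equation}\label{Y}
Y_n=\bigl\{\,xy=(a^4+b^4)^n-c^{2n}\,\bigr\}\subset\PP(1,1,2,2n,2n),
\qquad X_n=Y_n/\langle\sigma\rangle,
\end{equation}
where $\sigma$ is the involution
\[
\sigma(a:b:c:x:y)=(-a:b:-c:y:x).
\]
We check directly that $X_n$ is a $\Q$-Fano threefold of Picard number one
with at least $2^{n-1}$ unramified Brauer classes killed by $2$. The argument
uses no rigidity theorem, no minimal model program and no general choice of
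coefficients. It also gives unboundedness up to \emph{stable} birational
equivalence in every dimension at least three (Corollary \ref{stable}).

The tools are classical. The invariant, and the way to make it nonzero on a
conic bundle that degenerates over several elliptic curves, are due to Artin
and Mumford \cite{AM}; see also \cite[\S6]{Pro}. The method of verifying
unramifiedness one valuation at a time, without constructing a smooth model,
is that of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. Symbols of the shape
we use are familiar from Ch\^atelet surfaces \cite{CSS}. From Lin we take the
idea of making a conic bundle Fano by giving two coordinates a large weight:
the examples of \cite{Lin} come from hypersurfaces in $\PP(1,1,1,m,m)$. Our
contribution is the sequence \eqref{Y} and its application to
Theorem \ref{main}.

\section{Some examples with large Brauer group}

Let $K$ be a finitely generated field extension of $k$. For $p,q\in K^*$, we
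write $(p,q)\in\Br(K)[2]$ for the class of the corresponding quaternion
algebra. This symbol is bimultiplicative, and $(p,p)=(p,-p)=0$ because $-1$
is a square. By a \emph{valuation} of $K$ we mean a surjective valuation
$v\colon K^*\to\Z$ that is trivial on $k$; its residue field is $\kappa(v)$.
Each valuation has a residue homomorphism
$\partial_v\colon\Br(K)[2]\to\kappa(v)^*/\kappa(v)^{*2}$, which satisfies
\begin{equation}\label{res}
\partial_v(p,q)=\text{the class of }\ p^{v(q)}q^{-v(p)};
\end{equation}
see \cite[\S1.4]{CTS}. We have omitted the usual sign, which is a square.

\begin{definition}
A class in $\Br(K)[2]$ is \emph{unramified} if its residue at every valuation
of $K$ is trivial. For a variety $X$, we denote by $B(X)$ the group of
unramified classes in $\Br(k(X))[2]$.
\end{definition}

The group $B(X)$ depends only on the function field of $X$. We recall three
textbook facts.

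\begin{theorem}\label{facts}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Tsen \cite[\S6.2]{GS})} $\Br(k(t))=0$.
\item[(ii)] \textup{(Witt \cite[Theorem 5.4.1]{GS})} If $K$ is the function
field of the conic $\xi^2-p\eta^2=q$ over a field $K_0\supset k$, where
$p,q\in K_0^*$, then the kernel of $\Br(K_0)\to\Br(K)$ is generated by
$(p,q)$.
\item[(iii)] \textup{(Grothendieck \cite[\S6.2]{CTS})} If $V$ is a smooth
projective variety, then $B(V)=H^2_{\et}(V,\mathbb G_m)[2]$. Hence, by the
Kummer sequence, $B(V)$ is a quotient of $H^2_{\et}(V,\Z/2)$.
\end{enumerate}
\end{theorem}

We turn to the threefolds \eqref{Y}. From now on $\zeta$ runs through the
$n$-th roots of unity in $k$. The equation of $Y_n$ is $xy=F$, where
\[
F=\prod_\zeta f_\zeta,\qquad f_\zeta=a^4+b^4-\zeta c^2 .
\]
Each $f_\zeta$ is irreducible, since $a^4+b^4$ is not a square. The
polynomial $xy-F$ is also irreducible, so $Y_n$ and $X_n$ are projective
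threefolds.

\begin{lemma}\label{conic}
Let $K_0=k(t,w)$ be the field of rational functions in two variables, and put
\[
h=\frac{t^3+t}{w^2},\qquad \alpha_\zeta=(t,h-\zeta)\in\Br(K_0)[2].
\]
Then $K=k(X_n)$ is the function field of a conic over $K_0$, and the kernel
of $\Br(K_0)\to\Br(K)$ is generated by $\sum_\zeta\alpha_\zeta$.
\end{lemma}

\begin{proof}
Work in the chart $b=1$. The functions
\[
t=a^2,\qquad w=ac,\qquad \xi=\frac{x+y}{2},\qquad \eta=\frac{x-y}{2a}
\]
are $\sigma$-invariant. Together with $a=\sqrt t$ they generate $k(Y_n)$, so
they generate $K$. The equation $xy=F$ becomes
\[
\xi^2-t\eta^2=(w^2/t)^n\,(h^n-1),
\]
because $c^2=w^2/t$ and $h=(a^4+1)/c^2$. Thus $K$ is the function field of
this conic. Since $(t,w^2/t)=0$, the symbol of the conic is
$(t,h^n-1)=\sum_\zeta\alpha_\zeta$. Now apply Theorem \ref{facts}(ii).
\end{proof}

\begin{lemma}\label{brauer}
The group $B(X_n)$ has at least $2^{n-1}$ elements.
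\end{lemma}

\begin{proof}
We first show that the images of the $\alpha_\zeta$ in $\Br(K)$ are
unramified. Let $v$ be a valuation of $K$. By \eqref{res}, if $u$ is a
$v$-unit, then $\partial_v(t,u)$ is trivial whenever $v(t)$ is even or the
reduction of $u$ lies in $k$. There are three cases.

\emph{Suppose that $v(h)>0$.} Then $h-\zeta$ is a unit with reduction
$-\zeta\in k$, so $\partial_v\alpha_\zeta$ is trivial.

\emph{Suppose that $v(h)<0$.} We have $(t,h)=(t,t^3+t)=0$ by
Theorem \ref{facts}(i), so $\alpha_\zeta=(t,1-\zeta/h)$. As $1-\zeta/h$ is a
unit with reduction $1$, the residue is again trivial.

\emph{Suppose that $v(h)=0$.} Then $v(t^3+t)=2v(w)$ is even. But $v(t^3+t)$
equals $v(t)$ if $v(t)>0$ and $3v(t)$ if $v(t)<0$, so $v(t)$ is even. Hence
$\partial_v\alpha_\zeta$ is trivial whenever $h-\zeta$ is a unit. This holds
for every $\zeta$ with at most one exception, namely the reduction of $h$.
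Since $\sum_\zeta\alpha_\zeta=0$ in $\Br(K)$, the remaining residue is
trivial as well.

Next we show that the $\alpha_\zeta$ are linearly independent in
$\Br(K_0)[2]$. Let $E_\zeta$ be the irreducible curve $\zeta w^2=t^3+t$ in
the $(t,w)$-plane. Along $E_\zeta$, the function $h-\zeta$ vanishes to order
one, while $t$ and the $h-\zeta'$ with $\zeta'\ne\zeta$ are units. So at the
corresponding valuation of $K_0$, the residue of $\alpha_\zeta$ is the class
of $t$, and the other $\alpha_{\zeta'}$ have trivial residue. Moreover $t$ is
not a square in $k(E_\zeta)=k(t)\bigl(\sqrt{t^3+t}\,\bigr)$, because neither
$t$ nor $t^2+1$ is a square in $k(t)$. This proves independence.

By Lemma \ref{conic}, the images of the $\alpha_\zeta$ therefore generate a
subgroup of $B(X_n)$ of order $2^{n-1}$.
\end{proof}

It remains to see that $X_n$ is $\Q$-Fano. We use two standard facts about
singularities.

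\begin{theorem}\label{sing}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Reid \cite[Corollary 5.38]{KM})} An isolated threefold
hypersurface singularity with a Du Val hyperplane section is terminal.
\item[(ii)] \textup{(\cite[Proposition 5.20]{KM})} If $W\to W'$ is a finite
surjective morphism of normal varieties which is \'etale in codimension one,
and $W$ is log terminal, then $K_{W'}$ is $\Q$-Cartier and $W'$ is log
terminal.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{fano}
The threefold $X_n$ is $\Q$-Fano and has Picard number one.
\end{lemma}

\begin{proof}
We drop the index $n$ and write $\pi\colon Y\to X$ for the quotient map.

\emph{Singularities.} The variety $Y$ is covered by five charts $W/\mu_m$,
where $W\subset\A^4$ is obtained from $xy=F$ by setting a coordinate of
weight $m$ equal to $1$. If that coordinate is $x$ or $y$, then
$W\cong\A^3$. Otherwise $W$ has equation $xy=g$, with $g$ a squarefree
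polynomial in the two remaining variables. Its singular points are then
isolated, so $W$ is normal. Each of them has a hyperplane section of the form
$xy=z^e\cdot(\text{unit})$, which is Du Val of type $A_{e-1}$. By
Theorem \ref{sing}(i), $W$ is terminal in all cases.

Let $Z\subset Y$ be the locus where at least two of $a,b,c$ vanish. It is a
union of three curves. Over $Y\setminus Z$ the groups $\mu_m$ act freely,
since one of the weight one coordinates $a,b$ is nonzero. The involution
$\sigma$ also acts freely on $Y\setminus Z$, since the only fixed points of
$(a:b:c)\mapsto(-a:b:-c)$ on $\PP(1,1,2)$ are the three coordinate points. By
Theorem \ref{sing}(ii), first $Y$ and then $X$ are log terminal.

\emph{The canonical class.} The ambient space is smooth along $Y\setminus Z$.
The equation has degree $4n$ and the weights add up to $4n+4$, so adjunction
gives
\[
\pi^*K_X=K_Y\sim-4H,\qquad H=Y\cap\{b=0\}.
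\]
Since $H$ is ample and $\pi$ is finite, $-K_X$ is ample.

\emph{The class group.} The open set $\{bx\neq0\}$ of $Y$ is isomorphic to
$\A^2\times\mathbb G_m$, with coordinates $a,c,x$, so its class group is
trivial. Hence $\Cl(Y)$ is generated by the irreducible components of the
complement. These are $H$, which has equation $xy=a^{4n}-c^{2n}$, and the
divisors $D_\zeta=\{x=f_\zeta=0\}$. We have
$\sigma D_\zeta=\{y=f_\zeta=0\}$ and
\[
\Div(f_\zeta/b^4)=D_\zeta+\sigma D_\zeta-4H,
\]
so that $2\pi_*D_\zeta\sim4\pi_*H$. As $\pi_*\pi^*=2$, the map
$\pi_*\colon\Cl(Y)\otimes\Q\to\Cl(X)\otimes\Q$ is surjective. Thus
$\Cl(X)\otimes\Q$ has dimension at most one, and so it is spanned by the
class of an ample Cartier divisor. It follows that $X$ is $\Q$-factorial and
has Picard number one.
\end{proof}

\begin{remark}
The involution $\sigma$ exchanges the points $(0:0:0:1:0)$ and $(0:0:0:0:1)$.
Their image in $X_n$ is a quotient singularity of type $\frac1{2n}(1,1,2)$,
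over which there is a divisor of log discrepancy $2/n$. So the minimal log
discrepancies of the $X_n$ tend to zero, as Birkar's theorem requires.
\end{remark}

\section{Proof of Theorem \ref{main}}

The last ingredient is the standard fact that a family has only finitely many
cohomological types, which we use in the following form.

\begin{lemma}\label{family}
Let $f\colon\mathcal X\to S$ be a morphism of schemes of finite type over
$k$. There is an integer $N$ such that $|B(T)|\le N$ for every irreducible
component $T$, with its reduced structure, of every geometric fibre of $f$.
\end{lemma}

\begin{proof}
By noetherian induction it is enough to find a bound over some nonempty open
subset of $S$. So we may assume that $S$ is integral and $\mathcal X$ is
reduced, and we may shrink $S$ freely.

Choose a smooth dense affine open subset of the generic fibre. By Hironaka's
theorem, it is a dense open subset of a smooth projective $k(S)$-scheme,
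possibly disconnected. After shrinking $S$, these data spread out to a smooth
projective morphism $\mathcal V\to S$ and a common open subscheme of
$\mathcal X$ and $\mathcal V$ which is dense in every fibre of each.

A component $T$ of a geometric fibre $\mathcal X_s$ is then birational to a
connected component of $\mathcal V_s$. By Theorem \ref{facts}(iii),
\[
|B(T)|\le\bigl|H^2_{\et}(\mathcal V_s,\Z/2)\bigr|.
\]
The right-hand side is finite and independent of $s$, by smooth and proper
base change \cite[Corollary VI.4.2]{Mil}. (Over $\mathbb C$, this is
Ehresmann's theorem that the fibres $\mathcal V_s$ are diffeomorphic.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a morphism $f\colon\mathcal X\to S$ bounds the class as in
Definition \ref{bounded}, and take $N$ as in Lemma \ref{family}. By
Lemma \ref{fano}, every $X_n$ is birational to a geometric fibre of $f$. By
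Lemma \ref{brauer}, applied over the algebraically closed ground field of
that fibre, we get $2^{n-1}\le N$ for all $n\ge2$. This is absurd.
\end{proof}

The same examples give a stronger statement. Call a class \emph{stably
birationally bounded} if it satisfies Definition \ref{bounded} with ``stably
birational'' in place of ``birational''.

\begin{corollary}\label{stable}
For each $d\ge3$, the $\Q$-Fano varieties of dimension $d$ and Picard number
one are not stably birationally bounded.
\end{corollary}

\begin{proof}
Put $r=d-3$. In \eqref{Y}, add $r$ coordinates of weight one which are fixed
by $\sigma$ and do not occur in the equation. The resulting quotient
$X_{n,r}$ is birational to $X_n\times\PP^r$. The group $B$ is a stable
birational invariant \cite[\S6.2]{CTS}. So by Lemmas \ref{brauer} and
\ref{family}, it is enough to extend Lemma \ref{fano} to $X_{n,r}$.

Each $W$ is now an affine space or a normal hypersurface $xy=g$, with
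$g\neq0$ a polynomial in the other variables. Through each of its singular
points there are $d-2$ hyperplanes cutting out a Du Val surface singularity
of type $A$. By Elkik's theorem \cite{Elk}, a variety has rational
singularities along any Cartier divisor that has rational singularities. So
$W$ has rational Gorenstein singularities, and these are canonical
\cite[Corollary 5.24]{KM}. The rest of the proof is unchanged: $Z$ has
codimension two, $K_Y\sim-(4+r)H$, and
$\{bx\ne0\}\cong\A^{2+r}\times\mathbb G_m$.
\end{proof}

\end{document}
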